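\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prp}[subsubsection]{Proposition}
\newtheorem{crl}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[subsubsection]{Definition}
\newtheorem{exm}[subsubsection]{Example}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\Cat}{\mathtt{Cat}}
\newcommand{\Set}{\mathtt{Set}}
\newcommand{\sSet}{\mathtt{sSet}}
\newcommand{\Alg}{\mathtt{Alg}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pp}{\mathsf{p}}
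\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Rectification of higher categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Following Trimble and May, one can define a weak $n$-category as a category enriched over weak $(n-1)$-categories, with compositions indexed by a contractible operad. All interchange laws then hold strictly. We prove, for every $n$, that if the operads are cofibrant, these $n$-categories and their strict functors present the $\infty$-category of $(n,n)$-categories. The same holds for $(\infty,n)$-categories. The proof is a rectification theorem which can be iterated. As consequences we rectify algebras in $n$-categories, show that the outermost composition can be made strict, and obtain the homotopy hypothesis for Trimble--May groupoids.
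\end{abstract}
\maketitle

\section{Introduction}

\subsection{Weak $n$-categories}
The purpose of this paper is to compare two definitions of weak $n$-category, one algebraic and one homotopical.

The algebraic definition is due to Trimble, see \cite{Le}, and in the generality we need to May \cite{M2} and Cheng \cite{Ch}. One starts with $\cV_0=\Set$. An object of $\cV_{i+1}$ is a category weakly enriched over $(\cV_i,\times)$: its $m$-fold compositions are indexed by the component $P_i(m)$ of a contractible operad $P_i$ in $\cV_i$. Morphisms are strict functors. Thus an object of $\cV_n$ is a globular set with operations. Its compositions are associative and unital only up to higher cells. However, each of them is a strict functor for the compositions introduced before it, so that {\sl all interchange laws hold strictly}.

The homotopical definition produces the $\infty$-category $\Cat_n$ of $(n,n)$-categories. It can be presented by iterated Segal spaces, and it does not depend on the choice among the usual models \cite{BSP}.

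Our main result, Theorem~\ref{thm:main}, says that the two definitions agree if the operads $P_i$ are cofibrant. That is, the $\infty$-categorical localization of $\cV_n$ at the equivalences of $n$-categories is $\Cat_n$. So every weak $n$-category is equivalent to one with strict interchange, and zigzags of strict functors recover all weak functors and all homotopies between them. Starting with $\cV_0=\sSet$, we get the same statement for $(\infty,n)$-categories.

\subsubsection{Rectification}
Hinich \cite[Theorem 4.1.1]{H} proved that homotopy coherent algebras in complexes over a topological operad have the same homotopy theory as strict algebras over a suitable resolution of the operad. Such rectification theorems are known for monoids \cite{L}, operad algebras \cite{PS} and enriched categories \cite{Ha} in many other monoidal model categories.

These theorems cannot be applied twice in a row. They take a monoidal model category as input and do not return one: already the product of two cofibrant simplicial categories is seldom cofibrant. The obstruction is genuine. If all the $P_i$ are terminal, $\cV_n$ consists of strict $n$-categories, and strict $3$-groupoids do not realize the $3$-type of $S^2$ \cite{S}. We replace the model structure with a hypothesis which is inherited by the category of strict objects. This allows us to rectify $n$ layers of structure one after another.

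\subsubsection{Earlier work}
For $n\le2$ the comparison is classical. Cheng \cite{Ch} showed that the objects of $\cV_n$ are $n$-categories in the sense of Batanin \cite{B}. To our knowledge, no globular algebraic definition of weak $n$-category had been shown to present $\Cat_n$ for all $n$. For groupoids, Cisinski \cite{Ci} obtained a partial comparison of Batanin's definition with homotopy types, and a proof of the homotopy hypothesis for Grothendieck's definition has recently been announced \cite{OA}. Grothendieck's theories are freely generated and impose no equations such as interchange. We do not use these results.

Simpson \cite{S} conjectured that both associativity and interchange can be made strict, provided the units are weak. This is known for simply connected $3$-types \cite{JK}, and in a form which allows only regular pasting diagrams to be composed \cite{He,CH}. Our semi-strictification is of a different kind: it keeps all globular compositions and weakens associativity. There was evidence for it in degenerate cases. Fiedorowicz and Vogt \cite{FV} proved that strictly interchanging cofibrant $E_k$- and $E_l$-structures amount to an $E_{k+l}$-structure. Cheng and Corner \cite{CC} proved that categories strictly enriched over bicategories realize all braided monoidal categories.

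\subsection{The proof}
The inherited hypothesis is that of a {\sl cartesian equivalence}, Definition~\ref{dfn:ce}. This is a homotopy equivalence of relative categories in which all functors, including the ones appearing in the homotopies, preserve finite products up to isomorphism. Such functors carry enriched categories to enriched categories. The induction therefore reduces to a one-dimensional problem: to pass between $A_\infty$-categories in spaces and Segal spaces using only product-preserving constructions.

In one direction we use a coherent nerve, as in Boardman and Vogt \cite{BV}. In the other direction we construct a path functor $\Pi$, whose arrows are strings of arrows placed at finitely many points of an interval. Such finitely supported strings are reminiscent of \cite{Dr} and \cite{SS}. The two constructions are compared by acting with a cofibrant operad on a mapping path space, an idea which also goes back to \cite{BV}. All this is done in Section~\ref{s:paths}. The induction is carried out in Section~\ref{s:rect}.

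\subsection{Algebras, strict enrichment, groupoids}
Section~\ref{s:app} contains three consequences. The first is the analog of Hinich's theorem for algebras in $\cV_n$ over $\Sigma$-free operads in sets. The second says that the last operad $P_{n-1}$ may be taken to be terminal. For $n=3$ this means that categories enriched over bicategories and strict functors present all weak $3$-categories, and not only the doubly degenerate ones of \cite{CC}. The third is the homotopy hypothesis for the groupoids in $\cV_n$.

We make no assumption on the operads beyond contractibility and cofibrancy. We do not claim the equivalence for the particular operads chosen by Trimble, see Remark~\ref{rem:trimble}, and we do not treat $n=\omega$.

\section{Models for $n$-categories}

Until Section~\ref{s:app}, operads are planar and colorless unless stated otherwise, and they may have nullary operations. ``Product-preserving'' refers to finite products, including the empty one. Topological spaces are compactly generated, so that $\Sing|-|$ is product-preserving. We write $\cL(\cV)$ for the $\infty$-categorical localization of a category $\cV$ at its weak equivalences.

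\subsection{Categories over an operad}
Let $\cV$ be a category with finite products and let $P$ be an operad in $\cV$. A {\sl $P$-category} $X$ consists of a set $\Ob X$, objects $X(a,b)\in\cV$ for $a,b\in\Ob X$, and maps
\[
P(m)\times X(a_0,a_1)\times\dots\times X(a_{m-1},a_m)\to X(a_0,a_m),\qquad m\ge0,
\]
compatible with the unit and the composition of $P$. A functor is a map of objects together with maps of Hom objects which commute with these operations. The resulting category $\Cat_P(\cV)$ has finite products, computed on objects and on Hom objects. If $P$ is terminal, we get the category $\Cat(\cV)$ of enriched categories.

A map of operads $u:P\to Q$ gives a restriction functor $u^*$. A product-preserving functor $\Phi:\cV\to\cW$ carries $P$-categories to $\Phi P$-categories with the same objects. A natural transformation $t:\Phi\to\Psi$ of product-preserving functors is automatically compatible with products. Hence it gives a map of operads $t_P:\Phi P\to\Psi P$ and functors $\Phi X\to t_P^*\Psi X$.

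\subsection{Iteration}

\begin{dfn}
A {\sl base} is a category $\cV$ with finite products, equipped with
\begin{itemize}
\item a class of weak equivalences, and a subclass of trivial fibrations containing the isomorphisms;
\item a product-preserving functor $\tau:\cV\to\Set$ inverting weak equivalences.
\end{itemize}
An operad $P$ in $\cV$ is {\sl contractible} if all maps $P(m)\to *$ are trivial fibrations. It is {\sl cofibrant} if every map $P\to Q$ lifts along every map of operads $Q'\to Q$ whose components are trivial fibrations.
\end{dfn}

The category $\Set$ is a base, with both classes consisting of the bijections and $\tau=\id$. The category $\sSet$ is a base, with the usual classes and $\tau=\pi_0$.

Let $P$ be contractible. Applying $\tau$ to the Hom objects of a $P$-category $X$ gives an ordinary category $hX$. We make $\Cat_P(\cV)$ into a base as follows. A functor $X\to X'$ is a weak equivalence if it is locally\footnote{that is, on each Hom object.} a weak equivalence and $hX\to hX'$ is essentially surjective. It is a trivial fibration if it is locally a trivial fibration and surjective on objects. Finally, $\tau X$ is the set of isomorphism classes of objects of $hX$.

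\begin{dfn}
Let $\cV_0$ be either $\Set$ (the {\sl discrete case}) or $\sSet$ (the {\sl simplicial case}). A {\sl Trimble--May theory} is a sequence $P_0,P_1,\dots$, where $P_i$ is a contractible operad in $\cV_i$ and
\[
\cV_{i+1}=\Cat_{P_i}(\cV_i).
\]
The theory is {\sl cofibrant} if all the $P_i$ are cofibrant.
\end{dfn}

Cofibrant theories exist. Indeed, the operads in $\cV_i$ are the models of a many-sorted finite limit theory, whose sorts are the cells of a given dimension in a given arity. So they form a locally presentable category. The componentwise trivial fibrations are defined by a set of lifting conditions, asking that cells with prescribed boundary can be lifted (uniquely, in the top dimension of the discrete case). The small object argument, applied to the map from the initial to the terminal operad, yields a cofibrant contractible $P_i$.

\begin{exm}\label{exm:bicat}
In the discrete case $P_0$ is terminal, and $\cV_1$ is the category of small categories. Let $P_1$ be the operad whose objects are freely generated by a nullary and a binary operation, with exactly one arrow between any two objects of the same arity. It is contractible. It is cofibrant, since objects lift by freeness and arrows then lift uniquely. By Mac Lane's coherence theorem, $\cV_2$ is the category of bicategories and strict functors. Its weak equivalences are the strict biequivalences.
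\end{exm}

\begin{rem}\label{rem:trimble}
Let $(P_i)$ be a cofibrant theory and let $(Q_i)$ be an arbitrary theory, for example Trimble's original one. Choosing inductively maps $P_i\to Q_i$, we can regard every $n$-category for $(Q_i)$ as an $n$-category for $(P_i)$, with the same cells. In this sense the cofibrant theories are the most general ones. Theorem~\ref{thm:main} thus assigns an object of $\Cat_n$ to each of Trimble's $n$-categories, but it does not say that this assignment is an equivalence.
\end{rem}

\subsection{Iterated Segal spaces}
Objects of $\Delta^{\times n}$ will be denoted by $\theta$, and the terminal one by $0$. We define inductively a full subcategory $\cM_n$ of the category of $n$-fold simplicial Kan complexes.

In the simplicial case $\cM_0$ consists of all Kan complexes. In the discrete case it consists of those with contractible components. An $(n+1)$-fold simplicial Kan complex $Y=(Y_{m,\theta})$ belongs to $\cM_{n+1}$ if the following hold.
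\begin{itemize}
\item[(S1)] Each $Y_{\bullet,\theta}$ satisfies the homotopical Segal condition.
\item[(S2)] The maps $Y_{0,0}\to Y_{0,\theta}$ are weak equivalences.
\item[(S3)] For all $a,b\in Y_{0,0}$, the homotopy fiber $Y(a,b)$ of the map $Y_{1,\bullet}\to Y_{0,\bullet}\times Y_{0,\bullet}$ at $(a,b)$ belongs to $\cM_n$.
\item[(S4)] The Segal space $Y_{\bullet,0}$ is complete.
\end{itemize}
We regard $\cM_n$ as a base with levelwise weak equivalences, levelwise trivial fibrations, and $\tau Y=\pi_0Y_0$.

In the simplicial case these are Barwick's complete $n$-fold Segal spaces, see \cite{BSP}. Accordingly we put $\Cat_n=\cL(\cM_n)$. This is the $\infty$-category of $(\infty,n)$-categories in the simplicial case and of $(n,n)$-categories in the discrete case. It is a full subcategory of the $\infty$-category of presheaves of spaces on $\Delta^{\times n}$.

\subsection{Cartesian equivalences}
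Let $\Phi$ and $\Psi$ be product-preserving functors between two bases. A {\sl chain} from $\Phi$ to $\Psi$ is a finite zigzag of natural weak equivalences from $\Phi$ to $\Psi$ passing through product-preserving functors. It is {\sl liftable} if every arrow pointing back towards $\Phi$ is a natural trivial fibration.

\begin{dfn}\label{dfn:ce}
A {\sl cartesian equivalence} from a base $\cV$ to a base $\cW$ is a pair of product-preserving functors $F:\cV\to\cW$ and $G:\cW\to\cV$ with the following properties.
\begin{itemize}
\item[(E1)] Both functors preserve weak equivalences, $G$ preserves trivial fibrations, and $\tau F\cong\tau$.
\item[(E2)] There is a liftable chain from $\id_\cV$ to $GF$.
\item[(E3)] There is a chain from $\id_\cW$ to $FG$.
\end{itemize}
\end{dfn}

Note that $\tau G\cong\tau FG\cong\tau$.

\begin{lem}\label{lem:ce}
A cartesian equivalence induces mutually inverse equivalences of $\cL(\cV)$ and $\cL(\cW)$. Cartesian equivalences can be composed.
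\end{lem}
\begin{proof}
After composing with the localization functor, all functors in a chain become equivalent, so the chains descend to the localizations. Given $(F,G)$ and $(F',G')$, concatenate the chain from $\id$ to $GF$ with the image under $G\circ-\circ F$ of the chain from $\id$ to $G'F'$. The result is liftable because $G$ preserves trivial fibrations. Property (E3) is checked in the same way, and (E1) is clear.
\end{proof}

\section{Paths and nerves}\label{s:paths}

In this section we fix a contractible operad $\cA$ in $\sSet$ obtained by attaching cells. Thus $\cA$ is cofibrant and each $\cA(m)$ is a contractible Kan complex. All $\cA$-categories are taken in $\sSet$.

\subsection{Segal spaces}\label{ss:segal}
A simplicial space means a bisimplicial set $Y=(Y_m)$. Its {\sl objects} are the vertices of $Y_0$, and {\sl fibrant} means Reedy fibrant. A simplicial set $K$ is regarded as a discrete simplicial space, so that $\Map(\Delta^m,Y)=Y_m$. We put $\Fun(K,Y)_k=\Map(K\times\Delta^k,Y)$. For a set $O$ of objects, $Y|_O$ denotes the pullback of the maps $Y_m\to Y_0^{m+1}$ to $O^{m+1}$. It is fibrant if $Y$ is.

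We need three standard facts.

\subsubsection{}\label{sss:cart}
The Segal space model structure is cartesian \cite[Theorem 7.1]{R}. In particular, if $Y$ is a fibrant Segal space, so is $\Fun(K,Y)$.

\subsubsection{Completion}\label{sss:compl}
Let $J^k$ be the nerve of the contractible groupoid on $k+1$ objects. Define $\widehat Y_m$ by applying $\Sing|-|$ to the diagonal of $[k]\mapsto\Map(\Delta^m\times J^k,Y)$. The functor $Y\mapsto\widehat Y$ is product-preserving, and there is a natural map $Y\to\widehat Y$. If $Y$ is a fibrant Segal space, then $\widehat Y$ is a complete Segal space, possibly not fibrant, and $Y\to\widehat Y$ is a Dwyer--Kan equivalence \cite[Section 14]{R}. A Dwyer--Kan equivalence of complete Segal spaces is a levelwise weak equivalence \cite[Proposition 7.6]{R}.

\subsubsection{Fibrant replacement}\label{sss:R}
The bar resolution sends a simplicial space $Y$ to the diagonal of
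\[
[q]\mapsto\coprod_{[m_0]\to\dots\to[m_q]}\Delta^{m_0}\times Y_{m_q}.
\]
It carries monomorphisms to projective cofibrations and has a natural levelwise weak equivalence to the identity. Let $R$ be its right adjoint. Then $R$ is product-preserving and carries levelwise (trivial) fibrations to Reedy (trivial) fibrations. For levelwise Kan $Y$, the natural map $Y\to RY$ is a levelwise weak equivalence.

\subsection{Paths}
Let $K$ be a simplicial set with a marked initial and a marked final vertex. For objects $a,b$ of a simplicial space $Y$, let $Y[K](a,b)$ be the diagonal of the fiber of $\Fun(K,Y)\to Y\times Y$ at $(a,b)$. This simplicial set is contravariant in $K$. A homotopy $K\times\Delta^1\to K'$ which is constant on the marked vertices induces a simplicial homotopy.

For a finite linearly ordered set $S$, let $\Sp_S$ be the spine whose edges are indexed by $S$, with its two ends marked. An inclusion $S\subset S'$ gives a map $\Sp_{S'}\to\Sp_S$ collapsing the remaining edges. Let $L=\mathbb Q\cap(0,1)$, and put
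\[
\pp Y(a,b)=\colim_{S\subset L\text{ finite}}Y[\Sp_S](a,b),
\qquad
\Pi Y(a,b)=\Sing|\pp Y(a,b)|.
\]
The colimit is filtered, so both constructions preserve finite products. Placing an arrow at the point $1/2$ defines a natural map $\iota:Y(a,b)\to\Pi Y(a,b)$, where $Y(a,b)$ is the fiber of $Y_1\to Y_0\times Y_0$.

\begin{lem}\label{lem:iota}
If $Y$ is a fibrant Segal space, then $\iota$ is a weak equivalence.
\end{lem}
\begin{proof}
We first show that $Y(a,b)\to Y[\Delta^1](a,b)$ is a weak equivalence. The fiber $T$ of $\Fun(\Delta^1,Y)\to Y\times Y$ is a Segal space by \ref{sss:cart}, and $T_0=Y(a,b)$. So it suffices to show that the degeneracy $T_0\to T_1$ is a weak equivalence.

We have $T_1=U\times_{Y(a,b)}U'$. Here $U$ and $U'$ are the spaces of triangles from $a$ to $b$ whose first, respectively second, edge is degenerate, and they map to $Y(a,b)$ by the long edge. By the Segal condition, the degeneracy $Y(a,b)\to U$ is a weak equivalence. It is a section of the fibration $U\to Y(a,b)$, which is therefore trivial. The same holds for $U'$. Hence $T_0\to T_1$ is a section of a trivial fibration.

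Now let $S$ have $r\ge1$ elements. By \ref{sss:cart}, the restriction map
\[
Y[\Delta^r](a,b)\to Y[\Sp_S](a,b)
\]
is a weak equivalence. Let $c:\Delta^r\to\Delta^1$ collapse all edges of the spine but one, and let $\ell:\Delta^1\to\Delta^r$ be the long edge. Then $c\ell=\id$. Both $\ell c$ and $\id$ are pointwise below the map which fixes $0$ and sends all other vertices to $r$. So they are connected by homotopies constant on the ends, and $c$ induces a weak equivalence $Y[\Delta^1](a,b)\to Y[\Delta^r](a,b)$. It follows that all transition maps between nonempty sets $S$ in our colimit are weak equivalences.
\end{proof}

\subsection{Composition of paths}
A concatenation of $m$ paths is supported on the ordinal sum $mL=L+\dots+L$ and has to be moved back to $L$. We will describe an operad which does this.

\subsubsection{}
Let $C(S)$ be $\pp(\Sp_S)$, taken between the two ends. Its $k$-simplices are represented by the maps $\phi:\Sp_T\times\Delta^k\to\Sp_S$, with $T\subset L$, which preserve the ends. Precomposition with $(\phi,\mathrm{pr}_2)$ defines a pairing
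\begin{equation}\label{eq:pair}
Y[\Sp_S](a,b)\times C(S)\to\pp Y(a,b).
\end{equation}
It is compatible with inclusions $S\subset S'$ and the induced maps $C(S')\to C(S)$. Put
\[
\cE(m)=\lim_{S\subset mL\text{ finite}}|C(S)|.
\]

Let $e\in\cE(m)$ and $y_i\in|Y[\Sp_{S_i}](a_{i-1},a_i)|$ for $i=1,\dots,m$. The concatenation of the $y_i$ is a point of $|Y[\Sp_S](a_0,a_m)|$, where $S=S_1+\dots+S_m\subset mL$. Pair it with the component $e_S$, using the realization of (\ref{eq:pair}). The result does not change if the $S_i$ are enlarged. Products preserve colimits in each variable, so we get continuous maps
\begin{equation}\label{eq:act}
\cE(m)\times|\pp Y(a_0,a_1)|\times\dots\times|\pp Y(a_{m-1},a_m)|\to|\pp Y(a_0,a_m)|,
\end{equation}
natural in $Y$.

The composite of $e\in\cE(m)$ with $e_i\in\cE(m_i)$ is defined by the same maps. Given finite subsets $S_i\subset m_iL$ with sum $S$, regard $\Sp_{S_i}$ as a part of $\Sp_S$. Then apply (\ref{eq:act}) for $Y=\Sp_S$ to $e$ and the points $(e_i)_{S_i}$. This gives the $S$-component of the composite. The unit is given by the identity maps of the spines.

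Before realization, these operations are built from concatenation and composition of maps over $\Delta^k$. Both are associative, and they commute with each other. Hence $\cE$ is a topological operad, and (\ref{eq:act}) makes $|\pp Y|$ into an $\cE$-category.

\begin{prp}\label{prp:E}
The spaces $\cE(m)$ are contractible.
\end{prp}
\begin{proof}
We first describe them explicitly. A map $\phi:\Sp_T\times\Delta^k\to\Sp_S$ as above is determined by strictly increasing maps $\phi_0,\dots,\phi_k:S\to T$, where $\phi_i(s)$ is the edge of $\Sp_T\times\{i\}$ which is sent onto the edge $s$. Monotonicity along $\Delta^k$ says that $\phi_0\ge\dots\ge\phi_k$. The condition that $\phi$ lands in the spine, and not just in the simplex spanned by it, says that the intervals $[\phi_k(s),\phi_0(s)]$, $s\in S$, are pairwise disjoint.

Thus $C(S)$ is a simplicial subset of the $S$-th power of the nerve of $L^\op$. The realization of this nerve is the space $\Prob(L)$ of finitely supported probability measures on $L$, with the CW topology. It follows that $\cE(m)$ is the subspace of $\Prob(L)^{mL}$ consisting of the families $e$ such that, for all $x<y$, the support of $e(x)$ lies strictly to the left of the support of $e(y)$.

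Write $e'\preceq e$ if, for every $x$, each point of the support of $e'(x)$ is at most each point of the support of $e(x)$. We claim that such $e$ and $e'$ are joined by a path depending continuously on the pair. As $mL$ is countable, we can choose pairwise disjoint closed intervals $I_x\subset(0,1)$ of positive length, $x\in mL$, arranged in the order of $mL$. Let $u_x:[0,1]\to[0,1]$ be continuous, equal to $0$ to the left of $I_x$ and to $1$ to the right of it. Put
\[
e_t(x)=(1-u_x(t))\,e(x)+u_x(t)\,e'(x).
\]
Let $x<y$. At every moment $t$ we have $u_x(t)=1$ or $u_y(t)=0$. In the first case $e_t(x)=e'(x)$ lies strictly to the left of $e'(y)$, hence of $e(y)$ as well. In the second case $e_t(y)=e(y)$ lies strictly to the right of $e(x)$, hence of $e'(x)$ as well. So $e_t\in\cE(m)$, which proves the claim.

Let $\lambda\in\cE(1)$ be given by $x\mapsto x/2$. Since $\lambda\preceq\id$, the identity of $\cE(m)$ is homotopic to the map $e\mapsto\lambda\circ e$. All measures in $\lambda\circ e$ are supported in $(0,1/2)$. Fix a strictly increasing map $mL\to L\cap(1/2,1)$ and let $e_*\in\cE(m)$ be the corresponding point. Then $\lambda\circ e\preceq e_*$ for all $e$, so the map $e\mapsto\lambda\circ e$ is homotopic to a constant.
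\end{proof}

\subsubsection{}
Since $\cA$ is cofibrant, there is a map of operads $\cA\to\Sing\cE$. We fix one. Then $\Pi Y$ is a locally Kan $\cA$-category with the same objects as $Y$, and
\[
\Pi:\{\text{simplicial spaces}\}\to\Cat_\cA(\sSet)
\]
is a product-preserving functor.

For an $\cA$-category $X$ and a simplicial set $U$, let $X^U$ be the $\cA$-category with the same objects and with Hom objects $X(a,b)^U$. The functor $\Pi$ is simplicial in the following sense. A family of maps $Y\to Y'$ parametrized by $U$ and constant on objects induces a functor $\Pi Y\to(\Pi Y')^U$. Indeed, the family acts by postcomposition on each $Y[\Sp_S](a,b)$, and this commutes with concatenation and with (\ref{eq:pair}).

\begin{lem}\label{lem:tf}
The functor $\Pi$ carries Reedy trivial fibrations to trivial fibrations.
\end{lem}
\begin{proof}
Let $Y\to Y'$ be a Reedy trivial fibration. Choose a monomorphism $Y\to D$ such that $D\to *$ is a Reedy trivial fibration. Lifting against the monomorphism $Y\to Y'\times D$ exhibits $Y\to Y'$ as a retract of the projection $Y'\times D\to Y'$. Now $D$ is a nonempty fibrant Segal space with contractible mapping spaces. By Lemma~\ref{lem:iota}, $\Pi D\to *$ is a trivial fibration. Hence so are $\Pi Y'\times\Pi D\to\Pi Y'$ and its retract $\Pi Y\to\Pi Y'$.
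\end{proof}

\subsection{The nerve}
The $\cA$-categories with a fixed set of objects are the algebras over a colored operad. They form a simplicial model category, with local weak equivalences, local fibrations and cotensors $X^U$, see \cite[Theorem 2.1]{BM}. A functor which is bijective on objects is a cofibration in this structure if and only if it has the left lifting property with respect to all functors which are locally trivial fibrations. So cofibrations are stable under cobase change along arbitrary functors.

We write $\Map(X,X')$ for the simplicial set whose $k$-simplices are the functors $X\to(X')^{\Delta^k}$. It is a disjoint union, over the maps of sets of objects, of mapping spaces in the above model categories.

An $\cA$-category with objects $0,\dots,m$ will be called {\sl linear} if its Hom object from $i$ to $j$ is a contractible Kan complex for $i\le j$ and is empty for $i>j$. By Lemma~\ref{lem:iota}, $\Pi\Delta^m$ is linear. So is the free $\cA$-category $A^m$ on the graph $0\to1\to\dots\to m$, because $A^m(i,j)=\cA(j-i)$ for $i\le j$.

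\subsubsection{}
We construct inductively a cosimplicial $\cA$-category $W^\bullet$ with a map to $\Pi\Delta^\bullet$. Put $W^0=A^0$. For $m\ge1$, let $\partial W^m$ be the latching object, and let $M^m$ denote matching objects. The functor $\Ob$ preserves limits and colimits, so both sides of
\[
\partial W^m\to\Pi\Delta^m\times_{M^m\Pi\Delta}M^mW
\]
have the set of objects $\{0,\dots,m\}$. Factor this map as a cofibration $\partial W^m\to W^m$ followed by a trivial fibration.

By the usual Reedy induction, each $W^m$ is cofibrant and $W^m\to\Pi\Delta^m$ is a trivial fibration. In particular $W^m$ is linear. We define the {\sl nerve} of an $\cA$-category $X$ by
\[
(NX)_m=\Map(W^m,X).
\]
The functor $N$ is simplicial and product-preserving, and $(NX)_0=\Ob X$.

\begin{prp}\label{prp:N}
Let $X$ be a locally Kan $\cA$-category.
\begin{itemize}
\item[1.] The simplicial space $NX$ is a fibrant Segal space.
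\item[2.] There are simplicially natural weak equivalences $NX(a,b)\to X(a,b)$ and $X(a,b)\to NX(a,b)$. The first one identifies the homotopy categories of $NX$ and $X$.
\item[3.] For a fibrant Segal space $Y$ with set of objects $O$, there is a natural levelwise weak equivalence $\eta:Y|_O\to N\Pi Y$.
\end{itemize}
\end{prp}
\begin{proof}
The matching maps of $NX$ are induced by the cofibrations $\partial W^m\to W^m$, so they are fibrations.

Choose a vertex $w\in W^1(0,1)$. Its images under the consecutive edges define functors $A^m\to W^m$. There is also a functor $W^1\to A^1$ which is the identity on objects, since $W^1$ is cofibrant and $A^1$ is linear. These are weak equivalences of cofibrant objects, so they induce weak equivalences on $\Map(-,X)$. For $m=1$ we get the two maps in assertion 2. For general $m$ we get the Segal condition. The first map respects composition and identities up to homotopy because $W^2(0,2)$ and $W^0(0,0)$ are connected.

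A $k$-simplex of $(Y|_O)_m$ is a family of maps $\Delta^m\to Y$ parametrized by $\Delta^k$ and constant on objects. It gives a functor $W^m\to\Pi\Delta^m\to(\Pi Y)^{\Delta^k}$. This defines $\eta$. Its source and target are Segal spaces with the same discrete space of objects, so it suffices to consider mapping spaces. The composite
\[
Y(a,b)\to N\Pi Y(a,b)\to\Pi Y(a,b)
\]
is the evaluation at a vertex of $\Pi\Delta^1(0,1)$. The map $\iota$ is the evaluation at another such vertex. Since $\Pi\Delta^1(0,1)$ is connected, the two maps are homotopic, and Lemma~\ref{lem:iota} applies.
\end{proof}

In particular, for a fibrant Segal space $Y$, the category $h\Pi Y$ is naturally isomorphic to the homotopy category of $Y$.

\subsection{Paths in the nerve}
It remains to compare $X$ with $\Pi NX$. Proposition~\ref{prp:N} and Lemma~\ref{lem:iota} give a natural weak equivalence
\[
j:X(a,b)\to NX(a,b)\to\Pi NX(a,b),
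\]
but it does not commute with the operations. This is where the cofibrancy of $\cA$ is essential.

\begin{prp}\label{prp:Z}
There is a product-preserving endofunctor $Z$ of the category of locally Kan $\cA$-categories, with natural functors
\[
X\xleftarrow{\ p\ }ZX\xrightarrow{\ q\ }\Pi NX
\]
which are the identity on objects, such that $p$ is a trivial fibration and $q$ is a weak equivalence.
\end{prp}
\begin{proof}
Let $ZX(a,b)$ be the mapping path space of $j$. It consists of the pairs $(x,\gamma)$ with $x\in X(a,b)$ and $\gamma\in\Pi NX(a,b)^{\Delta^1}$ starting at $j(x)$. Put $p(x,\gamma)=x$ and $q(x,\gamma)=\gamma(1)$. Then $p$ is a trivial fibration, $q$ is a weak equivalence, and the construction preserves products. We have to find a natural action of $\cA$ on $ZX$ which is preserved by $p$ and $q$.

Let $\Phi$ and $\Psi$ be any of $\id$, $Z$, $\Pi N$. Let $\Nat_m(\Phi,\Psi)$ be the simplicial set\footnote{We form it in a larger universe. The cell operad $\cA$ keeps its lifting property there.} of simplicially natural transformations
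\[
\Phi X(a_0,a_1)\times\dots\times\Phi X(a_{m-1},a_m)\to\Psi X(a_0,a_m).
\]
Here both sides are regarded as functors of a locally Kan $\cA$-category $X$ with a sequence of objects $a_0,\dots,a_m$.

Put $K_m=\Nat_m(Z,\Pi N)$. We claim that $K_m$ is a contractible Kan complex. It is Kan because $\Pi NX(a,b)$ is the singular complex of a space, so horns can be filled naturally using retractions of topological simplices onto their horns. Contracting paths to their initial points shows that $p$ is a natural simplicial homotopy equivalence. Hence $K_m$ is homotopy equivalent to $\Nat_m(\id,\Pi N)$. The functor $\prod_i X(a_{i-1},a_i)$ is corepresented by the locally Kan $\cA$-category $A^m$. So the enriched Yoneda lemma gives
\[
\Nat_m(\id,\Pi N)=\Pi NA^m(0,m).
\]
The right-hand side is weakly equivalent, via $j$, to $A^m(0,m)=\cA(m)$. This proves the claim.

The simplicial sets $\Nat_m(Z,Z)$ form an operad. Let $\cB(m)$ consist of the pairs $(\alpha,\omega)\in\cA(m)\times\Nat_m(Z,Z)$ such that
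\[
p\circ\omega=\alpha\circ p^m,\qquad q\circ\omega=\alpha\circ q^m.
\]
These conditions are preserved by composition, so $\cB$ is an operad over $\cA$. By the definition of $Z$, to give $\omega$ over a given $\alpha$ is to give a path in $K_m$ from $j\circ\alpha\circ p^m$ to $\alpha\circ q^m$. Thus $\cB(m)\to\cA(m)$ is a base change of $K_m^{\Delta^1}\to K_m\times K_m$, which is a trivial fibration by the claim. Since $\cA$ is cofibrant, $\cB\to\cA$ has a section. It provides the required action.
\end{proof}

\section{Rectification}\label{s:rect}

\subsection{Introduction}
We can now state the main result.

\begin{thm}\label{thm:main}
Let $(P_i)$ be a cofibrant Trimble--May theory, in the discrete or in the simplicial case. For every $n\ge0$ there is a cartesian equivalence $(F_n,G_n)$ from $\cV_n$ to $\cM_n$. In particular, $F_n$ induces an equivalence of $\infty$-categories
\[
\cL(\cV_n)\simeq\Cat_n.
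\]
For $X\in\cV_{n+1}$, the homotopy category of $F_{n+1}X$ is equivalent to $hX$, and its Hom objects are weakly equivalent to $F_n(X(a,b))$.
\end{thm}

The proof is by induction on $n$. We regard $\cA$ as a constant operad in $\cM_n$, and pass from $\cV_{n+1}$ to $\cM_{n+1}$ through the base $\Cat_\cA(\cM_n)$. The two halves of this passage are given in \ref{ss:change} and \ref{ss:step}.

\subsection{Change of base and of operad}\label{ss:change}

\begin{prp}\label{prp:change}
Let $(F,G)$ be a cartesian equivalence from a base $\cV$ to $\cM=\cM_n$, and let $P$ be a cofibrant contractible operad in $\cV$. Then there is a cartesian equivalence $(F',G')$ from $\Cat_P(\cV)$ to $\Cat_\cA(\cM)$, which is the identity on objects and is given by $(F,G)$ on Hom objects.
\end{prp}
\begin{proof}
An operad $Q$ in $\cM$ is contractible as soon as its components are levelwise weakly contractible. Maps $\cA\to Q$ are the same as maps from $\cA$ to the simplicial operad $Q_0$, so they exist if $Q$ is contractible.

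We start with two observations about such a $Q$. Let $(-)^I$ be the endofunctor of $\cM$ taking path spaces levelwise. The components of $Q^I\to Q\times Q$ are trivial fibrations. For a $Q$-category $Y$, the two evaluations $Y^I\to Y$ are trivial fibrations of $Q^I$-categories.
\begin{itemize}
\item[(a)] For any two maps $w,w':\cA\to Q$ there is a chain from $w^*$ to $(w')^*$. Indeed, lift $(w,w')$ to $v:\cA\to Q^I$, and take
\[
w^*Y\leftarrow v^*Y^I\to(w')^*Y.
\]
\item[(b)] For any two maps $u,u':P\to GQ$ there is a liftable chain from $u^*G$ to $(u')^*G$. Indeed, $G$ preserves products and trivial fibrations and $P$ is cofibrant. So $(u,u')$ lifts to $v:P\to G(Q^I)$, and we take
\[
u^*GY\leftarrow v^*G(Y^I)\to(u')^*GY.
\]
\end{itemize}

By (E1), the operads $FP$ and $G\cA$ are contractible. Choose maps $\alpha:\cA\to FP$ and $\beta:P\to G\cA$, and put
\[
F'=\alpha^*F,\qquad G'=\beta^*G.
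\]
These functors are product-preserving. The isomorphisms $\tau F\cong\tau$ and $\tau G\cong\tau$ show that they do not change homotopy categories. Hence they satisfy (E1).

Let $\id=\Phi_0,\dots,\Phi_r=GF$ be a liftable chain. We construct maps of operads $u_i:P\to\Phi_iP$ compatible with its arrows, starting with $u_0=\id$. Along an arrow $\Phi_i\to\Phi_{i+1}$ we compose. Along an arrow $\Phi_i\leftarrow\Phi_{i+1}$ we lift, which is possible since this arrow is a trivial fibration and $P$ is cofibrant. The functors $u_i^*\Phi_i$ then form a liftable chain from the identity of $\Cat_P(\cV)$ to $u_r^*GF$. By (b), applied to $Q=FP$, this chain can be continued to $(G\alpha\circ\beta)^*GF=G'F'$. This proves (E2).

Let $\id=\Psi_0,\dots,\Psi_s=FG$ be a chain. All the operads $\Psi_i\cA$ are contractible. Choose arbitrary maps $w_i:\cA\to\Psi_i\cA$. An arrow $t:\Psi_i\to\Psi_{i'}$ of the chain gives a natural weak equivalence
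\[
w_i^*\Psi_i\to(t_\cA\circ w_i)^*\Psi_{i'},
\]
and by (a) its target is connected by a chain to $w_{i'}^*\Psi_{i'}$. Again by (a), $w_0^*$ is connected to the identity, and $w_s^*FG$ is connected to $(F\beta\circ\alpha)^*FG=F'G'$. This proves (E3).
\end{proof}

\subsection{From $\cA$-categories to Segal spaces}\label{ss:step}

\begin{prp}\label{prp:step}
There is a cartesian equivalence $(F'',G'')$ from $\Cat_\cA(\cM_n)$ to $\cM_{n+1}$. The functor $F''$ preserves homotopy categories and Hom objects up to equivalence.
\end{prp}
\begin{proof}
An object $X$ of $\Cat_\cA(\cM_n)$ is a diagram $\theta\mapsto X_\theta$ of locally Kan $\cA$-categories with a fixed set of objects, whose Hom objects lie in $\cM_n$. We apply the constructions of Section~\ref{s:paths} for each $\theta$ separately. Put
\[
(F''X)_{\bullet,\theta}=\widehat{NX_\theta}.
\]
By Proposition~\ref{prp:N}, the diagram $\theta\mapsto NX_\theta$ satisfies (S1)--(S3), and its Hom objects are weakly equivalent to those of $X$. By \ref{sss:compl} and Lemma~\ref{lem:compl} of the Appendix, $F''X$ belongs to $\cM_{n+1}$. The last assertion of the proposition is then clear.

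For $Y\in\cM_{n+1}$, write $RY_\theta$ for $R(Y_{\bullet,\theta})$, and let $O$ be the set of objects of $RY_0$. Via the degeneracies, $O$ is a set of objects of each $RY_\theta$, compatibly with all maps in $\Delta^{\times n}$. Put
\[
(G''Y)_\theta=\Pi(RY_\theta|_O).
\]
This is the full subcategory of $\Pi(RY_\theta)$ spanned by $O$, but for one point: paths in the latter may pass through objects outside $O$. The inclusion is a local weak equivalence by Lemma~\ref{lem:iota}. It will be convenient to use the larger version, so from now on $(G''Y)_\theta$ denotes the full subcategory of $\Pi(RY_\theta)$ spanned by $O$. By Lemma~\ref{lem:iota} and (S3), its Hom objects lie in $\cM_n$. Both $F''$ and $G''$ are product-preserving.

{\sl Property} (E1). A weak equivalence $X\to X'$ is essentially surjective at $\theta=0$, hence at every $\theta$. So each $NX_\theta\to NX'_\theta$ is a Dwyer--Kan equivalence, and $F''X\to F''X'$ is a levelwise weak equivalence. The set $\tau F''X=\pi_0(\widehat{NX_0})_0$ is the set of isomorphism classes in $hX$, that is, $\tau X$.

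The functor $G''$ preserves weak equivalences, because it preserves Hom objects and homotopy categories up to natural equivalence. It preserves trivial fibrations by \ref{sss:R} and Lemma~\ref{lem:tf}.

{\sl Property} (E2). Proposition~\ref{prp:Z} and the maps $NX_\theta\to\widehat{NX_\theta}\to R\widehat{NX_\theta}$ give natural functors
\[
X\xleftarrow{\ p\ }ZX\xrightarrow{\ q\ }\Pi NX\to G''F''X.
\]
All the terms are product-preserving functors of $X$, and $p$ is a trivial fibration. The last arrow is a weak equivalence, because $NX_\theta\to R\widehat{NX_\theta}$ is a Dwyer--Kan equivalence of fibrant Segal spaces. So this is a liftable chain.

{\sl Property} (E3). Consider the natural maps
\[
Y_{\bullet,\theta}\to RY_\theta\to\widehat{RY_\theta}\leftarrow\widehat{RY_\theta|_O}\to\widehat{N(G''Y)_\theta}=(F''G''Y)_{\bullet,\theta}.
\]
The first one is a levelwise weak equivalence by \ref{sss:R}. So is the second, since $Y_{\bullet,\theta}$ is complete by Lemma~\ref{lem:compl}. The map $RY_\theta|_O\to RY_\theta$ is fully faithful, and it is essentially surjective by (S2). Hence the third map is a levelwise weak equivalence. The fourth map is obtained from $\eta$ by restricting to the objects in $O$ and completing, so Proposition~\ref{prp:N} applies to it. All the terms are product-preserving functors of $Y$.
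\end{proof}

\subsection{Proof of \ref{thm:main}}
Let $n=0$. In the simplicial case we take $F_0=\Sing|-|$ and let $G_0$ be the inclusion. The unit $\id\to\Sing|-|$ provides both chains. In the discrete case we let $F_0$ be the inclusion of sets and take $G_0=\pi_0$. Then $G_0F_0=\id$, and there is a natural weak equivalence $\id\to F_0G_0$.

Suppose that $(F_n,G_n)$ has been constructed. Proposition~\ref{prp:change} gives a cartesian equivalence from $\cV_{n+1}=\Cat_{P_n}(\cV_n)$ to $\Cat_\cA(\cM_n)$. Proposition~\ref{prp:step} gives one from $\Cat_\cA(\cM_n)$ to $\cM_{n+1}$. By Lemma~\ref{lem:ce}, their composite is a cartesian equivalence and induces an equivalence of localizations. The description of homotopy categories and Hom objects follows from the two propositions.
\qed

\section{Algebras, strict enrichment, groupoids}\label{s:app}

In this section we fix a cofibrant Trimble--May theory.

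\subsection{Algebras}
Let $\cO$ be a colored symmetric operad in sets. It is {\sl $\Sigma$-free} if the automorphisms of each collection of input colors act freely on the corresponding operations. Weak equivalences of $\cO$-algebras are defined colorwise.

\begin{crl}\label{crl:alg}
If $\cO$ is $\Sigma$-free, there is an equivalence
\[
\cL(\Alg_\cO(\cV_n))\simeq\Alg_\cO(\Cat_n)
\]
between strict $\cO$-algebras in $(\cV_n,\times)$ and homotopy coherent $\cO$-algebras in $(\Cat_n,\times)$.
\end{crl}
\begin{proof}
The functors $F_n$, $G_n$ and the two chains are product-preserving, so they pass to $\cO$-algebras. Hence $\cL(\Alg_\cO(\cV_n))\simeq\cL(\Alg_\cO(\cM_n))$.

By the rectification theorem of Pavlov and Scholbach \cite{PS}, in the form used in \cite{HM}, the model category $\Alg_\cO(\sSet)$ presents the $\infty$-category $\Alg_\cO(\cS)$ of $\cO$-algebras in spaces. By \cite[Proposition 1.3.4.25]{L}, the $n$-fold simplicial objects of $\Alg_\cO(\sSet)$ then present the $\cO$-algebras in presheaves of spaces on $\Delta^{\times n}$. It remains to pass on both sides to the full subcategories of algebras whose underlying objects lie in $\Cat_n$. This condition is invariant under weak equivalence.
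\end{proof}

For instance, every monoidal $n$-category is equivalent to a strict monoid in $\cV_n$. Taking for $\cO$ a small category, we see that every coherent diagram of $n$-categories is equivalent to a strictly commuting diagram of strict functors.

\subsection{Strict enrichment}

\begin{crl}\label{crl:strict}
There is an equivalence $\cL(\Cat(\cV_n))\simeq\Cat_{n+1}$.
\end{crl}
\begin{proof}
Product-preserving functors preserve the terminal operad. So $F_n$, $G_n$ and the two chains can be applied directly to the Hom objects of enriched categories. This gives $\cL(\Cat(\cV_n))\simeq\cL(\Cat(\cM_n))$. By Proposition~\ref{prp:step}, it remains to show that the restriction $\Cat(\cM_n)\to\Cat_\cA(\cM_n)$ induces an equivalence of localizations.

We use May's bar construction \cite{M1}. Let $T_\cA$ and $T$ be the free $\cA$-category monad and the free category monad on graphs enriched over $\sSet$. They are given by sums over strings of objects, with and without the factor $\cA(m)$ respectively. Both preserve local weak equivalences and commute with diagonals of simplicial objects having a constant set of objects. The map $T_\cA\to T$ is a local weak equivalence. Thus for an $\cA$-category $X$ we have natural local weak equivalences
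\[
X\leftarrow B(T_\cA,T_\cA,X)\to B(T,T_\cA,X),
\]
and the last term is a strict category. If $X$ is itself strict, the left arrow factors through a strict functor $B(T,T_\cA,X)\to X$, which is therefore a local weak equivalence. Apply this for each $\theta$, followed by $\Sing|-|$ on Hom objects. This gives a functor which is inverse to the restriction up to natural weak equivalences.
\end{proof}

By Example~\ref{exm:bicat}, in the discrete case with $n=2$ this says that categories enriched over the cartesian category of bicategories and strict functors present all $(3,3)$-categories. Only the vertical composition of $2$-cells is weak in this model. It is complementary to the coherence theorem of Gordon, Power and Street \cite{GPS}, where only interchange is weak.

\subsection{Groupoids}
Every object of $\cV_0$ is called a groupoid. An object $X\in\cV_{n+1}$ is a {\sl groupoid} if $hX$ is a groupoid and all the $X(a,b)$ are groupoids.

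\begin{crl}
In the discrete case, the localization of the category of groupoids in $\cV_n$ is the $\infty$-category of homotopy $n$-types.
\end{crl}
\begin{proof}
By the last assertion of Theorem~\ref{thm:main} and induction, $X$ is a groupoid if and only if all cells of positive dimension in $F_nX$ are invertible. By completeness, this means that $F_nX$ is essentially constant. The essentially constant objects of $\cM_n$ present the $n$-types. The condition is invariant under weak equivalences, so $F_n$, $G_n$ and the two chains restrict to these full subcategories.
\end{proof}

\appendix

\section{Levelwise completion}

\subsection{}
We used the fact that an iterated Segal space can be completed one level $\theta$ at a time. This is known to experts, compare \cite[Section 2]{JFS}. We include a proof.

\begin{lem}\label{lem:compl}
Let $Y$ satisfy {\rm(S1)--(S3)}. For every $\theta$, the map $Y_{\bullet,0}\to Y_{\bullet,\theta}$ induces a weak equivalence on the spaces of objects of the completions. Consequently, the levelwise completion of $Y$ lies in $\cM_{n+1}$. If $Y$ also satisfies {\rm(S4)}, then every $Y_{\bullet,\theta}$ is complete.
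\end{lem}
\begin{proof}
The map between the spaces of objects of the completions is surjective on components, by (S2). The path spaces in these spaces are the spaces of invertible arrows. So we have to compare, for fixed objects $a$ and $b$, the invertible arrows from $a$ to $b$ in $Y_{\bullet,0}$ and in $Y_{\bullet,\theta}$.

Put $H=Y(a,b)\in\cM_n$. The {\sl $k$-cells} of $H$ are the points of its value at $(1,\dots,1,0,\dots,0)$, with $k$ entries equal to $1$. By completeness, the $(k-1)$-cells embed into the $k$-cells as the union of the components of the invertible ones. By the Segal and constancy conditions, $H_\theta$ is an iterated homotopy fiber product of spaces of cells. Hence $H_0\to H_\theta$ is an inclusion of components. Call the points of these components {\sl degenerate}. A point of $H_\theta$ is degenerate if and only if all its cells are.

Call a point of $H_\theta$ {\sl horizontally invertible} if it is an invertible arrow of $Y_{\bullet,\theta}$. Since $Y_{\bullet,0}$ is a retract of $Y_{\bullet,\theta}$, a point of $H_0$ is horizontally invertible if and only if its image in $H_\theta$ is. So we have to show that horizontally invertible points are degenerate. It suffices to do this for $k$-cells. We use induction on $k$, the case $k=0$ being trivial.

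Let $\alpha:x\to y$ be a horizontally invertible $k$-cell, and let $\beta:x'\to y'$ be its horizontal inverse. Write $*$ for horizontal composition and $\circ$ for composition along $(k-1)$-cells. Since $*$ is a functor, we have
\[
\beta*\alpha\simeq(\beta*y)\circ(x'*\alpha)\simeq(y'*\alpha)\circ(\beta*x),
\]
and the left-hand side is degenerate. So $x'*\alpha$ has a left inverse for $\circ$, and $y'*\alpha$ has a right inverse. The $(k-1)$-cells $x,y,x',y'$ are horizontally invertible, hence degenerate by induction. Thus $x'*-$ and $y'*-$ are given by composition with invertible arrows of $Y_{\bullet,0}$, so they are equivalences $Y(a,b)\to Y(a,a)$. It follows that $\alpha$ is invertible for $\circ$. By completeness it is equivalent to the identity of $x$, so it is degenerate. This proves the first assertion.

The levelwise completion therefore satisfies (S2). It satisfies (S1) and (S4) by construction, and (S3) because completion does not change Hom objects. Finally, assume (S4). Then $Y_{0,\theta}\simeq Y_{0,0}$ is the space of objects of the completion of $Y_{\bullet,0}$, hence also of the completion of $Y_{\bullet,\theta}$. This means that $Y_{\bullet,\theta}$ is complete.
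\end{proof}

\end{document}
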